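\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\begin{document}

\begin{center}
{\Large\bf An A Priori Bound for the Quasi-monomial Terms in the\\
First Integrals of Algebraically Integrable Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} {\small Methods that build first integrals from the Painlev\'e series need an initial ansatz, that is, a finite list of admissible terms. We determine such a list in advance for systems integrated by abelian functions, in any dimension, provided that the frequencies are nondegenerate. Kolmogorov's condition is sufficient for this. The field of all rational first integrals is then generated by quotients of quasi-polynomial Jacobi multipliers whose exponents lie in $M\Pi$. Here $\Pi$ is the polytope of the exponents of the equations, and $M$ is an explicit constant depending only on the dimension. For a polynomial Hamiltonian system of degree $d$ in $n$ variables, this gives a complete set of polynomial integrals of degree at most $M(d-1)-n$. The bound does not depend on the coefficients or on the Kowalevski exponents, and it needs neither scale invariance nor Yoshida's condition. An example shows that it fails without nondegeneracy.}

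\section{Introduction}

We consider autonomous systems
\begin{equation}\label{ode}
\dot x_i=x_i\sum_{m\in Q}c_{im}x^m,\qquad i=1,\ldots,n,
\end{equation}
where the $c_{im}$ are complex numbers, $Q$ is a finite set of exponent vectors, and $x^m=\prod_j x_j^{m_j}$. Any system whose right-hand sides are sums of quasi-monomials has this form. A substitution $x_i=y_i^p$ makes rational exponents integral, so we take $Q\subset\Z^n$. A quasi-polynomial is then a Laurent polynomial.

Given a finite list of quasi-monomials, the first integrals that they span are found by linear algebra. Efthymiopoulos, Bountis and Manos (2008) showed how to set up this linear problem from the Painlev\'e series. Their method does not supply the list. Like Roekaerts and Schwarz (1987), they restrict it by the theorem of Yoshida (1983), which identifies the weight of an integral with a Kowalevski exponent. That theorem assumes that the gradient of the integral does not vanish at a balance, which cannot be checked before the integral is known. Moreover, infinitely many quasi-monomials may have the same weight. Goriely (1996) removed the assumption on the gradient, but the weight is then an integer combination of Kowalevski exponents, with no upper bound.

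Bounding the degree of a first integral is Poincar\'e's problem. In the plane, Lins Neto (2002) showed that the degree of the equations and the local types of their singularities are not enough. Pereira and Svaldi (2019) obtained a bound in terms of the genus for non-isotrivial families of orbits of genus at least two. Huang, Liu and Zhang (2026) proved that the existence of a rational first integral is decidable in the plane and on projective surfaces. These results concern two-dimensional phase spaces.

The classical systems with the Painlev\'e property lie outside that setting. Their orbits are dense in abelian varieties of higher dimension (Adler, van Moerbeke and Vanhaecke 2004). The closest bound that we know for them comes from supersymmetric gauge theory. Caorsi and Cecotti (2018) and Argyres and Martone (2018) restrict the weights of the integrals of a scale-invariant algebraic integrable Hamiltonian system, assuming a freely generated ring of integrals over a conical special K\"ahler base.

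This paper asks whether the equations alone determine a sufficient ansatz for systems integrated by abelian functions. We show that they do when the frequencies are nondegenerate. No scale invariance, Hamiltonian structure or assumption on the ring of integrals is needed.

The proof has three steps. First, the velocity of the linear flow on each invariant torus defines a divisor $D$ on the space of tori. Hodge theory shows that $D$ is positive and has bounded denominators. Second, the sections of the multiples of $D$ are quasi-polynomial first integrals, with a linear bound on their exponents. Third, an $L^2$ estimate converts these integrals, whose degrees are still unbounded, into Jacobi multipliers of bounded degree. The bound on the denominators uses the same cyclotomic restriction as the two papers on gauge theory. The third step adapts the technique of Bombieri (1970), Demailly (1992) and Ein, K\"uchle and Lazarsfeld (1995).

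Section 2 gives the definitions and the main theorem. Section 3 contains the proof and examples, and section 4 the conclusions.

\section{Preliminary notions}

Let $X=\sum_i x_iG_i\,\partial/\partial x_i$ be the vector field (\ref{ode}) on $T=(\C^*)^n$. Put $\Omega=dx_1\wedge\cdots\wedge dx_n/(x_1\cdots x_n)$. A function $P$ is a {\it Jacobi multiplier} if $P\Omega$ is invariant under the flow, that is, if
\begin{equation}\label{mult}
X(P)+P\sum_i x_i\frac{\partial G_i}{\partial x_i}=0.
\end{equation}
This equation is linear in $P$. The quotient of two nonzero multipliers is a first integral.

Let $K\subset\C(x)$ be the field of all rational first integrals, let $k$ be its transcendence degree, and put $g=n-k$. We assume $k,g\geq1$. The system is {\it algebraically integrable} if $\C(x)$ is a finite extension of the function field of an abelian variety $A$ over $K$, on which $X$ acts as a translation-invariant vector field.

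In geometric terms, $K$ is the function field of a smooth variety $W_0$ that carries a family $\mathcal A\to W_0$ of abelian varieties $A_w$. A Zariski open set $V_0\subset T$ has a map $a:V_0\to\mathcal A$ with finite fibres, which sends $X$ to a constant vector $X(w)\in{\rm Lie}\,A_w$ on each $A_w$. We write $f:V_0\to W_0$ for the composite map.

The definition covers the usual case, in which the closure of a general orbit is an affine part of an abelian variety with a linear flow. In that case the generic fibre of $f$ is birational to a torsor under $A$, and multiplication by the order of the torsor gives $a$. Since $a$ may ramify, finitely branched solutions are also allowed.

Choose locally a basis $\gamma_1(w),\ldots,\gamma_{2g}(w)$ of the period lattice of $A_w$. The {\it frequencies} $\nu^+,\nu^-\in\R^{2g}$ of the motion in real and imaginary time are defined by
\[
X(w)=\sum_j\nu_j^+(w)\gamma_j(w),\qquad iX(w)=\sum_j\nu_j^-(w)\gamma_j(w).
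\]
Let $C=(C_1,\ldots,C_s)$ be quasi-polynomial integrals that are already known, such as the energy or Casimir functions. We allow $s=0$. The system is {\it nondegenerate} (relative to $C$) if the real-analytic map $w\mapsto(C,\nu^+,\nu^-)$ is an immersion at some point. Thus nearby tori are distinguished by their frequencies and by the known integrals.

Kolmogorov's condition implies nondegeneracy. Suppose that $\gamma_1,\ldots,\gamma_g$ form a complex basis of ${\rm Lie}\,A_w$, and write $X=\sum_{j\leq g}\omega_j\gamma_j$. Assume that $\omega(w_0)$ is real and that the holomorphic map $(C,\omega)$ has rank $k$ at $w_0$. In this basis $\omega=\sum_{j\leq 2g}\nu_j^+\gamma_j$, the first $g$ vectors $\gamma_j$ are constant, and $\nu_j^+(w_0)=0$ for $j>g$. Hence $d\omega=\sum_j\gamma_j\,d\nu_j^+$ at $w_0$, and $(C,\nu^+)$ is an immersion there. For a family of real $g$-dimensional Liouville tori, we take $\gamma_1,\ldots,\gamma_g$ to be the images of their basic cycles. Then $2\pi\omega$ is the usual frequency vector.

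Finally, let $\Pi$ be the convex hull of $0$, of $Q$, and of the exponents of $C_1,\ldots,C_s$. With $\varphi$ denoting Euler's function, put
\begin{equation}\label{M}
N_g={\rm lcm}\{j:\varphi(j)\leq2g\},\qquad M=2k^2N_g.
\end{equation}
For example, $N_1=12$ and $N_2=120$. If $k$ is not known, $M$ can be replaced by its maximum over $k+g=n$.

\medskip\noindent{\bf Theorem 1:} {\it Suppose that the system (\ref{ode}) is algebraically integrable and nondegenerate. Then $K$ is generated over $\C$ by quotients of quasi-polynomial Jacobi multipliers whose exponents lie in $M\Pi$. If the system and the $C_j$ are polynomial, these multipliers can be taken of the form $x_1\cdots x_n\widetilde P$ with $\widetilde P$ a polynomial.}

\medskip\noindent{\bf Corollary 2:} {\it Let $\dot x_i=F_i(x)$ be a polynomial system of degree $d$ that is algebraically integrable and nondegenerate with $s=0$. Then $K$ is generated by quotients of polynomial solutions of ${\rm div}(\widetilde PF)=0$ with
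\[
\deg\widetilde P\leq M(d-1)-n.
\]
If $x_i$ has weight $\lambda_i$ and every term of $F_i$ has weight at most $\lambda_i+1$, then every term of these $\widetilde P$ has weight at most $M-\sum_i\lambda_i$. If ${\rm div}\,F=0$, in particular for a Hamiltonian system, the $\widetilde P$ are themselves first integrals.}

\medskip
The corollary follows because every point of $\Pi$ has degree at most $d-1$ and weight at most $1$.

We use the following known results.

a) {\it Extension} (Gabber's lemma; Deligne 1985). An abelian scheme over a dense open subset of a projective variety extends to a semi-abelian scheme after a proper, surjective, generically finite base change. The extension over a normal base is unique (Faltings and Chai 1990).

b) {\it Semipositivity} (Kawamata 1981; Fujino and Fujisawa 2019). Consider a polarized variation of Hodge structure of weight one, with unipotent local monodromy, on the complement of a simple normal crossing divisor in a smooth projective variety. The canonical extension $E$ of its Hodge bundle is nef. On a line bundle quotient of $E$, the Hodge metric extends to a singular metric with semipositive curvature current. For a semi-abelian scheme, $E$ is the bundle of invariant $1$-forms.

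c) {\it Bigness} (Boucksom 2002). A line bundle is big if it has a singular metric with semipositive curvature current that is smooth and strictly positive on some open set.

d) {\it Seshadri constants} (Ein, K\"uchle and Lazarsfeld 1995). Let $L$ be a nef and big line bundle on a smooth projective variety of dimension $k$. Let $\mu$ be the blow-up of a very general point, with exceptional divisor $\mathcal E$. Then $\mu^*L-\mathcal E/k$ is nef. Here `very general' means outside a countable union of proper subvarieties.

e) {\it $L^2$ estimate} (H\"ormander; in this form Demailly 1982). On a Stein manifold of dimension $k$, let $\phi$ be a plurisubharmonic function such that $i\partial\bar\partial\phi$ dominates a K\"ahler form. Every $(k,1)$-form that is square integrable with weight $e^{-\phi}$ equals $\bar\partial\zeta$ for a $(k,0)$-form $\zeta$ with $\int|\zeta|^2e^{-\phi}<\infty$.

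\section{Determination of the ansatz}

\subsection{An elementary example}

The Euler top
\begin{equation}\label{euler}
\dot x=yz,\qquad\dot y=zx,\qquad\dot z=xy
\end{equation}
has $K=\C(\Phi_1,\Phi_2)$, where $\Phi_1=x^2-y^2$ and $\Phi_2=x^2-z^2$. The function $\wp=x^2-(\Phi_1+\Phi_2)/3$ satisfies $\dot\wp^2=4\wp^3-g_2\wp-g_3$ with
\[
g_2=\tfrac43(\Phi_1^2-\Phi_1\Phi_2+\Phi_2^2),\qquad
g_3=-\tfrac4{27}(\Phi_1+\Phi_2)(2\Phi_1-\Phi_2)(2\Phi_2-\Phi_1).
\]
So the system is algebraically integrable with $k=2$ and $g=1$. The frequencies are the coordinates of $1$ and $i$ in a basis of the period lattice. They determine the lattice, and hence the independent functions $g_2,g_3$. The system is therefore nondegenerate.

This hypothesis cannot be dropped. Add to (\ref{euler}) the equation $\dot w=Lzw$, where $L$ is a positive integer. Since $\dot x+\dot y=z(x+y)$, the new system has the further integral $w/(x+y)^L$. It is quadratic, scale-invariant and algebraically integrable, and $\Pi$ does not depend on $L$. Its frequencies do not depend on the new integral. On a general orbit $w$ has $2L$ poles, so the orbit has degree at least $2L$. By B\'ezout's theorem, the degrees of any set of generators of $K$ are unbounded as $L\to\infty$.

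\subsection{The polar divisor of the velocity}

From now on the system is algebraically integrable. A {\it divisorial valuation} $u$ of $K$ is the order of vanishing along a prime divisor on some smooth model of $K$.

Given $u$, choose a finite extension $K'$ of $K$ and an extension $u'$ of $u$, equal to $u$ on $K$, at which $A$ has semi-abelian reduction. Let $\eta_1,\ldots,\eta_g$ be a basis of the invariant $1$-forms of the semi-abelian model over the valuation ring. Then $\eta_j(X)\in K'$, and we define
\begin{equation}\label{ell}
\ell(u)=-\min\{0,\ u(C_1),\ldots,u(C_s),\ u'(\eta_1(X)),\ldots,u'(\eta_g(X))\}.
\end{equation}
The semi-abelian model is unique and commutes with base change, so $\ell(u)$ does not depend on the choices.

\medskip\noindent{\bf Proposition 3:} {\it There are a smooth projective model $W$ of $K$ and a nef $\Q$-divisor $D$ on $W$ such that $u(D)=\ell(u)$ for every divisorial valuation $u$. The divisor $N_gD$ is integral. If the system is nondegenerate, then $D$ is big.}

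\medskip\noindent{\it Proof.} By a) and equivariant resolution of singularities, there are a finite Galois extension $K'/K$, with group $\Gamma$, and a smooth projective $\Gamma$-model $W'$ of $K'$ over which $A$ extends to a semi-abelian scheme. Let $E$ be its bundle of invariant $1$-forms. Consider the map
\[
\OO^{1+s}\oplus E\longrightarrow K',\qquad
(h_0,\ldots,h_s,\eta)\longmapsto h_0+\sum_jh_jC_j+\eta(X).
\]
After further blow-ups, its image is an invertible sheaf $\OO(D')$, and the boundary has simple normal crossings. The trivial summands are Hodge bundles of constant elliptic curves, so b) applies to $\OO^{1+s}\oplus E$. In particular its quotient $\OO(D')$ is nef.

The order of $D'$ at every divisorial valuation is given by (\ref{ell}). Hence $D'$ is $\Gamma$-invariant, and it is the pull-back of a nef $\Q$-Cartier divisor on $W'/\Gamma$. Pulling this divisor back to a resolution $W$ of $W'/\Gamma$ gives $D$.

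The local monodromy around a divisor $u$ is a quasi-unipotent element of $GL_{2g}(\Z)$. Its eigenvalues are roots of unity of degree at most $2g$, so its $N_g$-th power is unipotent. By the criterion of Grothendieck (1972), $A$ acquires semi-abelian reduction when an $N_g$-th root of a local equation of the divisor is adjoined. Thus $N_g\ell(u)\in\Z$.

It remains to prove bigness. Fix a polarization. Locally on $W_0$ write $A_w=\C^g/(\Delta\Z^g+Z\Z^g)$, where $\Delta$ is constant, positive and diagonal, and $Z(w)$ is symmetric with $Y={\rm Im}\,Z>0$. Let $\xi(w)\in\C^g$ represent $X(w)$, and put $\|\xi\|^2=\xi^*Y^{-1}\xi$. Away from the boundary, the curvature of the metric that b) puts on $\OO(D')$ is $i\partial\bar\partial\log(1+\rho)$, where
\[
\rho=\sum_j|C_j|^2+\|\xi\|^2.
\]
Restrict to a holomorphic curve, and denote differentiation along it by a prime. Set
\[
p=\xi'-\tfrac1{2i}Z'Y^{-1}\xi,\qquad q=\tfrac12\overline{Z'}Y^{-1}\xi.
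\]
Using $\partial Y=Z'/2i$ we obtain
\[
\partial\|\xi\|^2=\xi^*Y^{-1}p,\qquad \partial\bar\partial\|\xi\|^2=\|p\|^2+\|q\|^2.
\]
The Cauchy--Schwarz inequality gives $|\partial\rho|^2\leq\rho\,(|C'|^2+\|p\|^2)$, and therefore
\begin{equation}\label{levi}
\partial\bar\partial\log(1+\rho)\geq\frac{|C'|^2+\|p\|^2+\|q\|^2}{(1+\rho)^2}.
\end{equation}

Now write $\xi=\alpha+Z\beta$ with $\alpha,\beta$ real, so that $\nu^+=(\Delta^{-1}\alpha,\beta)$ and $\beta=Y^{-1}{\rm Im}\,\xi$. Applying $\partial$ to this identity and to its conjugate gives
\[
2iY\partial\beta=\xi'-Z'\beta=p-i\bar q,\qquad\partial\alpha=-\overline Z\,\partial\beta.
\]
Hence $p=q=0$ implies that $d\nu^+$ vanishes along the curve at that point. Replacing $\xi$ by $i\xi$ gives the same for $d\nu^-$. So the right side of (\ref{levi}) is positive in every direction at a point where $(C,\nu^+,\nu^-)$ is an immersion. By c), $D'$ is big, and so is $D$. \hfill$\Box$

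\subsection{Quasi-polynomial integrals of unbounded degree}

The next result connects $D$ with the exponents of the equations. It does not require nondegeneracy.

\medskip\noindent{\bf Proposition 4:} {\it Let $r$ be a positive integer, and let $\Phi\in K$ satisfy ${\rm div}\,\Phi+rD\geq0$. Then $\Phi$ is a quasi-polynomial with exponents in $r\Pi$. If the system and the $C_j$ are polynomial, then $\Phi$ is a polynomial.}

\medskip\noindent{\it Proof.} We use two kinds of divisorial valuations $v$ of $\C(x)$, each with an integer $\delta\geq0$.

(i) $v$ is the order along an irreducible hypersurface of $T$, or of $\C^n$ in the polynomial case, and $\delta=0$.

(ii) $v$ assigns to a Laurent polynomial the minimum of $b\cdot m$ over its exponents $m$, where $b\in\Z^n$ is primitive, and $\delta=-\min_{m\in\Pi}b\cdot m$.

It suffices to prove $v(\Phi)\geq-r\delta$ for all these valuations. Indeed, (i) then excludes poles, and (ii) confines the exponents to $r\Pi$.

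Let $R$ be the valuation ring of $v$ and $\pi$ a uniformizer. In both cases $v(C_j)\geq-\delta$, and the derivation $X_1=\pi^\delta X$ preserves $R$. If $v$ is trivial on $K$, there is nothing to prove. Otherwise $v|_K=eu$ with $e>0$ and $u$ divisorial. To see this, note that the residue field of $v$ has transcendence degree $n-1$, and degree at most $n-k$ over the residue field of $v|_K$. The latter therefore has transcendence degree $k-1$, which characterizes divisorial valuations. Since $v(\Phi)\geq-re\,\ell(u)$, we must show
\begin{equation}\label{key}
e\,\ell(u)\leq\delta.
\end{equation}

Choose a nonzero $h\in K$ with $v(h)>0$, and write $h=\epsilon\pi^j$ with $\epsilon$ a unit. From $X_1h=0$ we get $X_1\pi/\pi=-X_1\epsilon/(j\epsilon)\in R$. Thus $X_1$ is a logarithmic derivation of $R$.

Let $v'$ extend $v$ to the compositum $\mathcal L=K'\C(x)$, with $K'$ as in Proposition 3, and let $R'$ be its valuation ring. The residue characteristic is zero. So, after completion, $R'$ is obtained from $R$ by an unramified extension followed by the extraction of a root of a uniformizer. A logarithmic derivation remains logarithmic at both stages. Hence $X_1$ preserves $R'$. It also annihilates $K'$, which is algebraic over $K$.

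Let $O'=R'\cap K'$, and let $\mathcal G$ be the semi-abelian model of $A$ over $O'$. The map $a$ is a point of $A(\mathcal L)$. The base change of $\mathcal G$ to $R'$ is the identity component of the N\'eron model of $A$ over $R'$, and the group of components is finite (Bosch, L\"utkebohmert and Raynaud 1990, section 7.4). Therefore a positive multiple $la$ extends to a morphism ${\rm Spec}\,R'\to\mathcal G$.

If $\eta$ is an invariant $1$-form on $\mathcal G$, then $(la)^*\eta\in\Omega^1_{R'/O'}$. Its contraction with the $O'$-derivation $X_1$ lies in $R'$ and equals $l\pi^\delta\eta(X)$. Thus $v'(\eta(X))\geq-\delta$. Together with $v(C_j)\geq-\delta$, this proves (\ref{key}). \hfill$\Box$

\medskip
For $g=1$ this already gives explicit integrals. At a place of semi-abelian reduction, the Weierstrass invariants associated with a generating form $\eta$ are integral. The invariants associated with $dt$ are obtained from them by multiplying by $\eta(X)^4$ and $\eta(X)^6$. Hence $g_2$ and $g_3$ are always quasi-polynomial integrals, with exponents in $4\Pi$ and $6\Pi$. The Euler top attains both bounds.

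\subsection{Reduction to bounded degree}

We now prove Theorem 1. Since $D$ is big, there is an effective $\Q$-divisor $B$ with $D-B$ ample. Shrink $W_0$ to an affine open subset of $W$, disjoint from the supports of $D$ and $B$, over which the $A_w$ carry a nowhere vanishing holomorphic family $\sigma$ of invariant $g$-forms. Shrink $V_0$ accordingly, and put
\[
h(w)=\int_{A_w}|\sigma|^2,\qquad S(x)=\max_{m\in\Pi}|x^m|^2\geq1.
\]
Locally $h$ is $\det Y$ times the squared modulus of a holomorphic unit, so $-\log h$ is plurisubharmonic. Fix $M'>M$ such that $M'\Pi$ and $M\Pi$ contain the same lattice points. Fix also two distinct very general points $w_1,w_2\in W_0$.

\medskip\noindent{\it Construction of a weight.} Let $\mu$ be the blow-up of $w_1$, with exceptional divisor $\mathcal E$. By d) and Proposition 3, $\mu^*D-\mathcal E/(kN_g)$ is nef. Also $\mu^*(D-B)-\epsilon_0\mathcal E$ is ample for a small rational $\epsilon_0>0$. For rational $0<\theta<1$, the convex combination
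\[
\mu^*(D-\theta B)-\epsilon\mathcal E,\qquad\epsilon=\frac{1-\theta}{kN_g}+\theta\epsilon_0,
\]
is therefore ample. Choose $r$ such that $r$ times this divisor is integral and free of base points. A basis of its sections consists of functions $\Phi_j\in K$ with ${\rm div}\,\Phi_j+rD\geq0$. They have no common zero on $W_0\setminus\{w_1\}$. In coordinates $z$ centred at $w_1$, the sum $\sum_j|\Phi_j|^2$ is comparable to $|z|^{2r\epsilon}$. Hence
\[
\psi_1=\frac{k}{r\epsilon}\log\sum_j|\Phi_j|^2
\]
is plurisubharmonic on $W_0$, is smooth away from $w_1$, and equals $k\log|z|^2+O(1)$ near $w_1$. Proposition 4 gives $e^{\psi_1\circ f}\leq{\rm const}\cdot S^{k/\epsilon}$. Define $\psi_2$ at $w_2$ in the same way, with the same $\epsilon$.

Next take a basis $\Psi_j$ of the sections of a very ample multiple $r_0(D-B)$, and put $\psi_0=(\theta/r_0)\log\sum_j|\Psi_j|^2$. This function is smooth and strictly plurisubharmonic on $W_0$, and $e^{\psi_0\circ f}\leq{\rm const}\cdot S^\theta$.

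As $\theta\to0$, the total exponent $\theta+2k/\epsilon$ tends to $2k^2N_g=M$. For small $\theta$, the sum $\psi=\psi_0+\psi_1+\psi_2$ therefore satisfies
\begin{equation}\label{growth}
e^{\psi\circ f}\leq{\rm const}\cdot S^{M'}.
\end{equation}
In the polynomial case all the $\Phi_j$ and $\Psi_j$ are polynomials, so $e^{\psi\circ f}$ is also locally bounded on $\C^n$.

\medskip\noindent{\it Construction of a multiplier.} Let $\chi$ be a smooth, compactly supported $(k,0)$-form on $W_0$ that is holomorphic and nonzero near $w_1$ and vanishes near $w_2$. Apply e) with $\phi=\psi-\log h$ and the K\"ahler form $i\partial\bar\partial\psi_0$. The form $\bar\partial\chi$ is closed, and its support is compact and avoids $w_1,w_2$. We obtain $\zeta$ with
\begin{equation}\label{l2}
\bar\partial\zeta=\bar\partial\chi,\qquad\int_{W_0}|\zeta|^2h\,e^{-\psi}<\infty.
\end{equation}
The form $\zeta$ is holomorphic near $w_1$ and $w_2$. It vanishes at both points, because $|z|^{-2k}$ is not integrable. Thus $\kappa=\chi-\zeta$ is a holomorphic $k$-form on $W_0$ with $\kappa(w_1)\neq0$ and $\kappa(w_2)=0$.

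The $n$-form $\kappa\wedge\sigma$ on $\mathcal A$ is invariant under translations along the fibres, and hence under the flow. Therefore
\[
P\,\Omega=a^*(\kappa\wedge\sigma)
\]
defines a holomorphic Jacobi multiplier $P$ on $V_0$. By Fubini's theorem, (\ref{growth}) and (\ref{l2}),
\begin{equation}\label{fin}
\int_{V_0}|P\Omega|^2S^{-M'}\leq{\rm const}\cdot\deg a\left(\int_{W_0}|\chi|^2h+\int_{W_0}|\zeta|^2h\,e^{-\psi}\right)<\infty.
\end{equation}
A locally square integrable holomorphic function extends across a proper analytic subset. So $P$ is holomorphic on $T$, with a Laurent expansion $P=\sum_m P_mx^m$.

Distinct monomials are orthogonal in (\ref{fin}). In the variables $b_i=\log|x_i|$, the contribution of $x^m$ is a positive multiple of
\[
|P_m|^2\int_{\R^n}\exp\Big(2\,b\cdot m-2M'\max_{m'\in\Pi}b\cdot m'\Big)\,db.
\]
If $m\notin M'\Pi$, the integrand is at least $1$ on an open cone, so $P_m=0$. Hence $P$ is a quasi-polynomial with exponents in $M\Pi$.

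In the polynomial case, the same estimate shows that $P\Omega$ is locally square integrable on all of $\C^n$. Then $\widetilde P=P/(x_1\cdots x_n)$ is entire, and hence a polynomial.

\medskip\noindent{\it Generation of $K$.} Let $J$ be the space of all holomorphic $k$-forms $\kappa$ on $W_0$ whose multiplier has the properties just obtained. It is finite-dimensional and does not depend on $w_1,w_2$. The quotient of two nonzero elements of $J$ is the quotient of their multipliers, so it belongs to $K$. These quotients define a rational map from $W$ to a projective space.

Interchanging $w_1$ and $w_2$ in the construction shows that this map separates any two very general points. In characteristic zero such a map is birational onto its image. The quotients therefore generate $K$. \hfill$\Box$

\subsection{Further examples}

Efthymiopoulos, Bountis and Manos illustrate their method with the Hamiltonian
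\[
H=\tfrac12(p_x^2+p_y^2+x^2+y^2)-x^2y-2y^3,
\]
whose second integral (Bountis, Segur and Vivaldi 1982) is
\[
I=x^4+4x^2y^2-4x^2y+3(x^2+p_x^2)-4p_x(xp_y-yp_x).
\]
Both hypotheses of Theorem 1 hold for this system.

To check algebraic integrability, put $U(z)=z^2-(y+\frac34)z-\frac14x^2$. The equations of motion give
\[
(z+2y-1)U^2-\tfrac12U\ddot U+\tfrac14\dot U^2
=z^5-\tfrac52z^4+\tfrac{33}{16}z^3+\left(\tfrac H2-\tfrac9{16}\right)z^2-\tfrac I{16}z.
\]
Call the right side $\mathcal P(z)$. The roots $z_1,z_2$ of $U$ satisfy $(z_1-z_2)^2\dot z_j^2=4\mathcal P(z_j)$. The Abel map therefore linearizes the flow on the Jacobian of the genus two curve $w^2=\mathcal P(z)$.

To check nondegeneracy, note that the quadratic parts of $H$ and $I$ are $J_1+J_2$ and $6J_1$, where $J_1,J_2$ are the harmonic actions. So the system has analytic action variables near the origin (Vey 1978). Second-order averaging, in which the resonant term cancels, gives
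\[
H=J_1+J_2-\tfrac5{12}J_1^2-\tfrac{20}3J_1J_2-15J_2^2+\cdots.
\]
The Hessian determinant at the origin is $-175/9$, so Kolmogorov's condition holds. It also shows that general orbits are dense in the tori, so $k=g=2$.

Corollary 2 gives $M=960$ for this system, and for every nondegenerate algebraically integrable Hamiltonian with $k=g=2$. With weights $2$ for the coordinates and $3$ for the momenta, the bound on the weight is $950$. The actual weights are $6$ and $8$, so in this example the bound is far from sharp.

With the ansatz fixed, the method of Efthymiopoulos, Bountis and Manos becomes a complete procedure. Consider a divergence-free polynomial system that satisfies Corollary 2 and has a principal family of Painlev\'e series. Substitute this family, keeping its $n-1$ parameters free, into the general polynomial of the allowed degree. The series fill an open subset of the phase space. The polynomial is therefore an integral exactly when all time-dependent terms cancel.

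The kernels of the truncated linear systems decrease, and after finitely many orders they equal the space of integrals in the ansatz. This stage is recognized by differentiating a basis. The resulting polynomials generate all rational first integrals. For a system with nonzero divergence, one solves the linear equation (\ref{mult}) instead.

\section{Conclusions}

We have determined a sufficient initial ansatz for the first integrals of a large class of systems integrated by abelian functions. The main points are:

a) For a nondegenerate algebraically integrable system, all rational first integrals are generated by quotients of multipliers with exponents in $2k^2N_g\Pi$. This is a finite list of quasi-monomials, including a lower limit for the negative exponents.

b) For a divergence-free polynomial system, the generators are polynomial integrals. Their degree is bounded linearly in the degree of the equations. Neither Yoshida's condition nor the Kowalevski exponents enter the bound.

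c) If the finite linear problem gives fewer than $k$ independent integrals, the system is not a nondegenerate algebraically integrable system with $k$ integrals. The search thus excludes this type of integrability in all degrees at once.

d) No such bound holds for degenerate frequencies, as section 3.1 shows. We have not treated flows on non-compact commutative groups, and we have not optimized the constant $M$.

\section*{References}
{\small\parindent=0pt\parskip=3pt

M. Adler, P. van Moerbeke, P. Vanhaecke. Algebraic Integrability, Painlev\'e Geometry and Lie Algebras. Springer. 2004.

P.C. Argyres, M. Martone. Scaling dimensions of Coulomb branch operators of 4d $N=2$ superconformal field theories. 2018. arXiv:1801.06554.

E. Bombieri. Algebraic values of meromorphic maps. Invent. Math. 1970. 10. P. 267--287.

S. Bosch, W. L\"utkebohmert, M. Raynaud. N\'eron Models. Springer. 1990.

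S. Boucksom. On the volume of a line bundle. Internat. J. Math. 2002. 13. P. 1043--1063.

T. Bountis, H. Segur, F. Vivaldi. Integrable Hamiltonian systems and the Painlev\'e property. Phys. Rev. A. 1982. 25. P. 1257--1264.

M. Caorsi, S. Cecotti. Geometric classification of 4d $N=2$ SCFTs. J. High Energy Phys. 2018. 07. 138.

P. Deligne. Le lemme de Gabber. Ast\'erisque 1985. 127. P. 131--150.

J.-P. Demailly. Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete. Ann. Sci. \'Ecole Norm. Sup. 1982. 15. P. 457--511.

J.-P. Demailly. Singular Hermitian metrics on positive line bundles. Lecture Notes in Math. 1507. Springer. 1992. P. 87--104.

C. Efthymiopoulos, T. Bountis, T. Manos. Explicit construction of first integrals with quasi-monomial terms from the Painlev\'e series. 2008. arXiv:0801.1791.

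L. Ein, O. K\"uchle, R. Lazarsfeld. Local positivity of ample line bundles. J. Differential Geom. 1995. 42. P. 193--219.

G. Faltings, C.-L. Chai. Degeneration of Abelian Varieties. Springer. 1990.

O. Fujino, T. Fujisawa. On semipositivity theorems. Math. Res. Lett. 2019. 26. P. 1359--1382.

A. Goriely. Integrability, partial integrability, and nonintegrability for systems of ordinary differential equations. J. Math. Phys. 1996. 37. P. 1871--1893.

A. Grothendieck. Mod\`eles de N\'eron et monodromie. SGA 7 I, Expos\'e IX. Lecture Notes in Math. 288. Springer. 1972.

B. Huang, K. Liu, L. Zhang. The Poincar\'e problem for rational first integrals. 2026. arXiv:2612.32200.

Y. Kawamata. Characterization of abelian varieties. Compositio Math. 1981. 43. P. 253--276.

A. Lins Neto. Some examples for the Poincar\'e and Painlev\'e problems. Ann. Sci. \'Ecole Norm. Sup. 2002. 35. P. 231--266.

J.V. Pereira, R. Svaldi. Effective algebraic integration in bounded genus. Algebr. Geom. 2019. 6. P. 454--485.

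D. Roekaerts, F. Schwarz. Painlev\'e analysis, Yoshida's theorems and direct methods in the search for integrable Hamiltonians. J. Phys. A: Math. Gen. 1987. 20. P. L127--L133.

J. Vey. Sur certains syst\`emes dynamiques s\'eparables. Amer. J. Math. 1978. 100. P. 591--614.

H. Yoshida. Necessary condition for the existence of algebraic first integrals, I and II. Cel. Mech. 1983. 31. P. 363--399.
}

\end{document}
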